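# Trees of tangles and the well-quasi-ordering of Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the graph minor theorem to all connected locally finite quasi-transitive graphs, provided that the branch sets of a minor may be joined through ends. In particular, in every sequence of Cayley graphs of finitely generated groups some graph is a minor of the prism over a later one. For Cayley graphs with finitely many ends we obtain a well-quasi-ordering by ordinary minors.

## 1 Introduction

Tangles, and the trees which distinguish them, were devised by Robertson and Seymour [13] on their way to the graph minor theorem [14]: in every infinite sequence of finite graphs, some graph is a minor of a later one. Trees of tangles are now available in infinite graphs too, by the work of Carmesin, Hamann and Miraftab [2] and of Elbracht, Kneip and Teegen [4]. It is natural to ask how much of the graph minor theorem they can carry with them.

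For uncountable graphs that theorem is false [16]. Thomas [17] conjectured that it holds for countable graphs, and proved it for graphs of any fixed bounded tree-width. His conjecture is wide open. Even its restriction to rayless graphs is, by a result of Georgakopoulos [6], equivalent to the unsolved problem of whether the finite graphs are better-quasi-ordered.

Georgakopoulos and Hamann [7, Conjecture 5.1] proposed the case of countable Cayley graphs. They settled it for locally finite graphs with one end, which fall into just two classes of mutual minors, and left open the case of several ends. There the difficulty is that the degrees of the ends, and the orders of the separations between them, can grow along the sequence. Neither the graph minor theorem nor Thomas's theorem applies to such a sequence. Nor does the structure theorem of Esperet, Giocanti and Legrand-Duchesne [5] remove the difficulty, since its bound on the tree-width of the torsos depends on the graph.

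In this paper we treat such sequences. Let $\mathcal Q$ be the class of connected locally finite graphs which are *quasi-transitive*, that is, whose automorphism group has finitely many orbits on the vertices. It contains all connected finite graphs and all Cayley graphs with respect to finite generating sets.

As is common in the topological theory of infinite graphs [3, Chapter 8], we let ends serve as points of connection. A *weak minor* is defined like a minor, except that two equivalent rays count as adjacent. (See Section 2 for definitions.) In a finite graph, weak minors are just minors.

**Theorem 1.1.** *For every sequence $G_1,G_2,\dots$ in $\mathcal Q$ there are $i<j$ such that $G_i$ is a weak minor of $G_j$.*

Connections through ends can be replaced by paths in a second copy of the graph. This gives a statement about ordinary minors of the *prism* $G\,\square\,K_2$.

**Corollary 1.2.** *For every sequence $G_1,G_2,\dots$ in $\mathcal Q$ there are $i<j$ such that $G_i$ is a minor of $G_j\,\square\,K_2$.*

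For many graphs no second copy is needed.

**Theorem 1.3.** *Consider the graphs in $\mathcal Q$ which have no thick end, and in which among any three ends some two can be separated by at most three vertices. These graphs are well-quasi-ordered by the minor relation. In particular, so are the two-ended graphs in $\mathcal Q$.*

**Corollary 1.4.** *The connected locally finite vertex-transitive graphs with finitely many ends are well-quasi-ordered by the minor relation.*

Corollary 1.4 covers, for example, all locally finite Cayley graphs of amenable groups. Local finiteness is a natural boundary here, since without it symmetry is no restriction at all:

**Proposition 1.5.** *The countable Cayley graphs are well-quasi-ordered by minors if and only if all countable graphs are.*

These results fall short of Thomas's conjecture. They also leave open whether 'weak' can be deleted from Theorem 1.1; we say at the end of Section 6.2 what is missing.

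The proof has three parts. In Section 3 we extend the hypergraph theorem of Robertson and Seymour [15] to periodic hypergraphs of arbitrary width, and in Section 4 we apply this to single nodes of a tree of tangles. In Section 5 we glue the resulting minors together, one order of separations at a time. Finally, in Section 6 we show that a node with three or more ends contains every graph of small tree-width as a weak minor, and deduce the results above.

Some of our tools have well-known predecessors. Keeping track of the permutations induced by linkages goes back to [12, 17]. Building an infinite minor inside ever deeper copies of the host goes back to Nash-Williams [10]. Our rerouting of rays is in the spirit of the linking lemmas used in [1].

## 2 Terminology and basic facts

We follow [3]. Branch sets of minors may be infinite, and a family of branch sets is called a *model*. An end is *thick* if it contains infinitely many disjoint rays.

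Two disjoint vertex sets of a graph $G$ *touch* if an edge joins them or they contain equivalent rays. A non-empty set $X\subseteq V(G)$ is *end-connected* if the components of $G[X]$ form a connected graph under the relation of touching. Note that the union of two intersecting end-connected sets is end-connected.

A *weak model* of $H$ in $G$ is a family $(X_v\mid v\in V(H))$ of disjoint end-connected sets such that $X_u$ and $X_v$ touch whenever $uv\in E(H)$. If one exists, $H$ is a *weak minor* of $G$.

**Lemma 2.1.** *Every weak minor of a countable graph $G$ is a minor of $G\,\square\,K_2$.*

*Proof.* Consider all the components of all the graphs $G[X_v]$, and enumerate those pairs of them which contain equivalent rays. Equivalent rays are joined by infinitely many disjoint paths. We can therefore choose disjoint finite paths $P_1,P_2,\dots$ such that $P_n$ joins the components of the $n$-th pair. Now take the sets $X_v\times\{0\}$, and add $P_n\times\{1\}$ to the set containing the first component of the $n$-th pair. The result is a model in $G\,\square\,K_2$. ∎

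A binary relation on a class is *good* if every infinite sequence in that class has an element which is related to a later one. The usual proof of Higman's lemma does not need transitivity:

**Lemma 2.2.** *Given a good relation and finite sets $A_1,A_2,\dots$, there are $i<j$ such that every element of $A_i$ is related to some element of $A_j$.*

*Proof.* Otherwise choose a counterexample with $|A_1|,|A_2|,\dots$ successively minimal, and pick $a_i\in A_i$ for every $i$. By Ramsey's theorem there are $n_1<n_2<\cdots$ such that $a_{n_i}$ is related to $a_{n_j}$ whenever $i<j$. Then
$$A_1,\ \dots,\ A_{n_1-1},\ A_{n_1}\setminus\{a_{n_1}\},\ A_{n_2}\setminus\{a_{n_2}\},\ \dots$$
is again a counterexample, contrary to minimality. ∎

From now on let $G$ be connected and locally finite. A separation $s=(A,B)$ has *inverse* $s^*=(B,A)$, *separator* $S(s)=A\cap B$ and *interior* $A\setminus B$. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$.

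All our separations have finite order. An end *lives in* $B$ if its rays have tails in $B$. A separation *distinguishes* two ends if they live in different sides of it, and it does so *efficiently* if no separation of smaller order does. Two ends are *$k$-inseparable* if no separation of order less than $k$ distinguishes them. By Menger's theorem for ends [8], distinct $k$-inseparable ends are joined by $k$ disjoint double rays.

We use the tree-of-tangles theorem for the profiles induced by ends.

**Theorem 2.3** ([4, Theorem 6.6 and the remark after it]; see also [2]). *For every $k$ there is a tree-decomposition $(T,(V_t))$ of $G$, on which $\operatorname{Aut}(G)$ acts, with the following properties.*

1. *Distinct edges of $T$ induce distinct separations. Each of these has order less than $k$ and efficiently distinguishes some two ends.*
2. *Any two ends which are not $k$-inseparable are efficiently distinguished by one of these separations.*

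We fix such a tree $T=T_k(G)$ and identify its oriented edges with the separations they induce, so that $(A,B)$ points towards the parts contained in $B$.

An edge $(A,B)$ of order $c$ distinguishes two $c$-inseparable ends. Each of $c$ disjoint double rays between them meets $A\cap B$ exactly once. Hence:

> **(R)** There are disjoint equivalent rays, one starting at each vertex of $A\cap B$, which otherwise lie in $A\setminus B$.

In particular, on either side some component of $G-(A\cap B)$ has all of $A\cap B$ as its neighbourhood. If $G\in\mathcal Q$, there are only finitely many orbits of such *tight* separations of any given order [19, Section 4]. So $\operatorname{Aut}(G)$ then has finitely many orbits on $E(T)$.

For $1\le c\le k$, a *$c$-piece* is a component $P$ of the forest obtained from $T$ by deleting all edges of order less than $c$. Thus $T$ is the only $1$-piece, and the $k$-pieces are the nodes of $T$. We write

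- $V_P$ for the union of the parts at the nodes of $P$,
- $\sigma_P$ for the set of edges between $T-P$ and $P$, oriented towards $P$,
- $\Gamma_P$ for the stabiliser of $P$ in $\operatorname{Aut}(G)$.

Distinct $r,s\in\sigma_P$ satisfy $r\le s^*$. The separators of the elements of $\sigma_P$ lie in $V_P$, and their interiors partition $V(G)\setminus V_P$ with no edges between them. An end *lives at* $P$ if it lives in $B$ for every $(A,B)\in\sigma_P$.

**Lemma 2.4.** *Let $G\in\mathcal Q$ and let $P$ be a $c$-piece.*

1. *$\Gamma_P$ has finitely many orbits on each of $E(P)$, $\sigma_P$ and $V_P$.*
2. *The ends living at $P$ are pairwise $c$-inseparable, and their rays meet $V_P$ infinitely often.*
3. *In either side of every edge of $P$ there lives an end which lives at $P$.*

*Proof.* (1) An automorphism which maps an edge of $P$ to an edge of $P$, or an element of $\sigma_P$ to an element of $\sigma_P$, lies in $\Gamma_P$. This proves the claim for $E(P)$, for $\sigma_P$, and for the vertices in separators of elements of $\sigma_P$. Any other vertex of $V_P$ lies in no part outside $P$, so an automorphism mapping one such vertex to another also lies in $\Gamma_P$.

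(2) No edge of $T$ outside $P$ distinguishes two ends living at $P$, so Theorem 2.3 gives the first claim. A ray meeting $V_P$ only finitely often has a tail in the interior of an element of $\sigma_P$, which gives the second.

(3) The two ends which this edge distinguishes efficiently are $c$-inseparable. So for $(A,B)\in\sigma_P$ they live in the same side of $(A,B)$. That side cannot be $A$, since $A$ is contained in one side of our edge. ∎

Call a node $t$ *wide* if at least three ends live at it.

**Lemma 2.5.** *Let $G\in\mathcal Q$ have no thick end, and let $t$ be a node of $T$.*

1. *If $t$ is not wide, then either $V_t$ is finite, or some infinite cyclic subgroup of $\Gamma_t$ acts freely on $V_t$ with finitely many orbits.*
2. *If $t$ is wide, $\omega$ lives at $t$, and $X\subseteq V(G)$ is finite, then another end living at $t$ lives in the same component of $G-X$ as $\omega$.*

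*Proof.* By Lemma 2.4 there is an $\ell$ such that, for every $s\in\sigma_t$, any two vertices of $S(s)$ have distance at most $\ell$. Let $H$ be the subgraph induced by the vertices at distance at most $\ell$ from $V_t$. In a walk in $G$, each segment through the interior of some $s\in\sigma_t$ can be replaced by a path of length at most $\ell$ in $H$.

Such replacements show that $H$ is connected, that every end living at $t$ has a ray in $H$, and that rays of $H$ which are equivalent in $G$ are equivalent in $H$. Moreover $H$ meets each interior in a finite set, so every ray of $H$ belongs to an end living at $t$. Thus the ends of $H$ correspond bijectively to the ends living at $t$. The group $\Gamma_t$ acts on $H$ with finitely many orbits.

If $H$ has no end, it is finite. It cannot have exactly one end, since the end of a one-ended graph in $\mathcal Q$ is thick [18, Proposition 5.6].

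Suppose that $H$ has two ends. Let $F$ be a finite connected set separating them, and let $C$ be an infinite component of $H-F$. The subgroup of $\Gamma_t$ fixing both ends has index at most two, so it contains some $g$ with $gF\subseteq C$. Since $H-C$ is connected, avoids $gF$ and contains the other end, we have $gF\cup gC\subseteq C$. The set $C\setminus gC$ has finite neighbourhood and contains no ray, so it is finite. As $H$ is connected, the translates of $C\setminus gC$ under $\langle g\rangle$ partition $V(H)$. This proves (1).

For (2), choose a finite connected $F$ such that $H-F$ has at least three infinite components. Let $X'\supseteq X\cap V(H)$ be finite and connected in $H$, and let $C$ be the component of $H-X'$ in which $\omega$ lives. Some translate $gF$ lies in $C$. All but one of the components of $H-gF$ avoid $X'$ and hence lie in $C$. So at least two ends of $H$ live in $C$. ∎

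## 3 The periodic collapse lemma

Fix an integer $k\ge2$ and a finite set of labels. A *hypergraph* consists of a set of vertices and a family of labelled tuples, each listing at most $k$ distinct vertices. Its *skeleton* is the graph in which two vertices are adjacent if they occur in a common tuple.

A *collapse model* of $\mathbf H$ in $\mathbf H'$ consists of

- disjoint non-empty sets $X_v$, one for each vertex $v$ of $\mathbf H$, which are connected in the skeleton of $\mathbf H'$, and
- an injection from the tuples of $\mathbf H$ to those of $\mathbf H'$, which maps each $(v_1,\dots,v_n)$ to a tuple in $X_{v_1}\times\dots\times X_{v_n}$ with the same label.

We write $\mathbf H\preceq\mathbf H'$ if one exists. The following is the hypergraph theorem of Robertson and Seymour, in its version for labelled hyperedges whose ends are ordered by marches of bounded length.

**Theorem 3.1** ([15, Section 1]). *The relation $\preceq$ is good on the finite hypergraphs.*

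Call a hypergraph *periodic* if its skeleton is connected, each vertex occurs in finitely many tuples, and an infinite cyclic group $\langle g\rangle$ of label-preserving automorphisms acts freely on its vertices with finitely many orbits. The aim of this section is the following result.

**Theorem 3.2** (Periodic collapse lemma). *The relation $\preceq$ is good on the periodic hypergraphs.*

We shall apply Theorem 3.1 to a single period. Consecutive copies of the resulting model will be joined with a permutation over which we have no control, and we undo that permutation by repeating it. For this we first have to choose the period well.

**Lemma 3.3.** *Let $\mathbf H$ be periodic. After replacing $g$ by a power, there is a separation $(L,R)$ of the skeleton, with finite separator $S$, such that*

1. *$(L,R)\le(gL,gR)$ and $L\cap gR=\emptyset$;*
2. *the set $W=R\cap gL$ is finite, and its translates under $\langle g\rangle$ cover all vertices;*
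3. *$W$ contains disjoint paths $P_v$ of the skeleton, for $v\in S$, such that $P_v$ runs from $v$ to $gv$.*

*Proof.* Choose an integer-valued function $h$ on the vertices with $h(gv)=h(v)+1$. Its level sets are finite, and it changes by a bounded amount along edges. So there are separations $(L,R)$ of finite order such that $h$ is bounded above on $L$ and bounded below on $R$. Take one of minimum order.

After replacing $g$ by a large positive power, (1) and (2) hold. A set of fewer than $|S|$ vertices separating $S$ from $gS$ in $W$ would yield a separation of the same kind and of smaller order. By Menger's theorem, $W$ therefore contains $|S|$ disjoint paths, which join each $v\in S$ to $g\rho(v)$ for some permutation $\rho$ of $S$. Let $m$ be the order of $\rho$. Replacing $g$ by $g^m$ and concatenating $m$ consecutive translates of these paths gives (3). ∎

The *period* of $\mathbf H$ is the finite hypergraph on $W$ consisting of those tuples which lie in $R$ but not in $gR$. Since every tuple spans a clique of the skeleton, it belongs to exactly one translate of the period. Every edge of a path $P_v$ has an endvertex outside $L$ and an endvertex outside $gR$. So the $P_v$ are paths in the skeleton of the period.

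**Lemma 3.4.** *In the situation of Lemma 3.3, let $Y,Z\subseteq S$ have the same size $d$. For all large $n$ the skeleton contains $d$ disjoint paths from $gY$ to $g^nZ$ whose inner vertices lie outside $gL\cup g^nR$.*

*Proof.* Let $M$ be the set of vertices outside $gL\cup g^nR$, and consider the subgraph induced by $M\cup gY\cup g^nZ$. Let $F\supseteq S$ be finite and connected. For large $n$, the set $M$ contains $d$ disjoint translates of $F$.

Following the translates of the paths $P_v$, we find in our subgraph $d$ disjoint paths starting in $gY$, each of which meets all these translates of $F$. We likewise find $d$ such paths ending in $g^nZ$. Any set of fewer than $d$ vertices misses one path of each family and one of the translates, so it does not separate $gY$ from $g^nZ$. Now apply Menger's theorem. ∎

*Proof of Theorem 3.2.* Given a sequence of periodic hypergraphs, take the period of each. For every $v\in S$ add the tuples $(v)$ and $(gv)$, with new labels 'left' and 'right' respectively.

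By Theorem 3.1, the period of some $\mathbf H$ has a collapse model $(X_w\mid w\in W)$ in the period of a later $\mathbf H'$. We mark all objects belonging to $\mathbf H'$ with a prime. The new labels give injections $a,b\colon S\to S'$ such that
$$a(v)\in X_v\qquad\text{and}\qquad g'b(v)\in X_{gv}\qquad\text{for all }v\in S.$$
Apply Lemma 3.4 in $\mathbf H'$ with $Y=b(S)$ and $Z=a(S)$, for some $n\ge2$. Its paths, which we call *connectors*, join each $g'b(v)$ to $g'^na(\pi(v))$, where $\pi$ is some permutation of $S$. Let $m$ be the order of $\pi$.

For $j\in\mathbb Z$ put $X_w^j=g'^{jn}X_w$, and translate the connectors in the same way. The translated models are disjoint, and the translated connectors lie between them. One connector joins $X^j_{gv}$ to $X^{j+1}_{\pi(v)}$ for every $j$ and $v$.

When $j=im$, we use the $j$-th model to represent the translate of the period of $\mathbf H$ by $g^i$. When $m$ does not divide $j$, we keep of the $j$-th model only the sets
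$$\bigcup_{w\in P_v}X^j_w\qquad(v\in S).$$
These are disjoint and connected, and the one indexed by $v$ contains both $X_v^j$ and $X_{gv}^j$.

Start at $X^{(i-1)m}_{gv}$ and follow connectors and these sets alternately. After $m$ connectors we arrive at $X^{im}_{\pi^m(v)}=X^{im}_v$. So the two sets which represent the vertex $g^iv$ are joined to each other, and disjointly so for different such vertices. Every other vertex of $\mathbf H$, and every tuple, belongs to just one translate of the period. We have thus obtained a collapse model of $\mathbf H$ in $\mathbf H'$. ∎

## 4 Application of the periodic collapse lemma

In this section and the next, $k\ge2$ is fixed and all pieces are taken in trees $T_k(G)$ with $G\in\mathcal Q$.

An *ordered separation* is a pair $(s,o)$, where $o$ is an enumeration of $S(s)$. Given a finite set $\Lambda$, a *$\Lambda$-labelling* of a piece $P$ is a $\Gamma_P$-invariant map $\lambda$ which assigns an element of $\Lambda$ to every ordered separation $(s,o)$ with $s\in\sigma_P$.

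Let $(P,\lambda)$ and $(P',\lambda')$ be labelled pieces of graphs $G$ and $G'$. An *embedding* of $P$ in $P'$ consists of a weak model $(X_v)$ of $G[V_P]$ in $G'$, an injection $\varphi\colon\sigma_P\to\sigma_{P'}$, and bijections $\beta_s\colon S(s)\to S(\varphi(s))$, such that for every $s\in\sigma_P$:

- **(E1)** $\beta_s(v)\in X_v$ for all $v\in S(s)$;
- **(E2)** no $X_v$ meets the interior of $\varphi(s)$;
- **(E3)** $\lambda(s,o)=\lambda'(\varphi(s),\beta_s(o))$ for every enumeration $o$ of $S(s)$.

The embedding is *exact* if $(X_v)$ is an ordinary model. Note that the sets $X_v$ may use the interiors of those elements of $\sigma_{P'}$ which are not in the image of $\varphi$.

**Proposition 4.1.** *For every finite $\Lambda$, embeddability is good on the $\Lambda$-labelled nodes which are not wide and belong to graphs without thick ends. If $k\le4$, so is exact embeddability.*

*Proof.* To a labelled node $t$ we assign a hypergraph on $V_t$. Each edge of $G[V_t]$, oriented in some way, becomes a tuple labelled 'edge'. For each $s\in\sigma_t$ we choose an enumeration $o_s$ of $S(s)$ and add it as a tuple. Its label is the function which maps each permutation $\pi$ of $\{1,\dots,|S(s)|\}$ to $\lambda(s,o_s\circ\pi)$. The number of possible labels is bounded in terms of $k$ and $\Lambda$. The skeleton is connected, and each vertex occurs in finitely many tuples.

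If $V_t$ is infinite, the cyclic group from Lemma 2.5(1) acts freely on the non-empty finite subsets of $V_t$. We can therefore make all our choices invariant under that group, and then the hypergraph is periodic.

By Theorems 3.1 and 3.2 it remains to turn a collapse model between two such hypergraphs into an embedding. The injection of tuples defines $\varphi$ and the maps $\beta_s$, and (E1) and (E3) hold. Each edge of $G[V_t]$ is represented by an edge of $G'$. However, a set $X_v$ may fail to be connected in $G'$, because its connectedness in the skeleton may rely on tuples coming from separations $s'\in\sigma_{t'}$.

No such $s'$ is in the image of $\varphi$, since the vertices of $S(\varphi(s))$ lie in distinct sets $X_v$. For every $s'$ outside the image, take the rays given by (R), and add each ray that starts in some $X_v$ to this $X_v$. The enlarged sets are disjoint and end-connected, and they satisfy (E2).

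If $k\le4$, then $|S(s')|\le3$, so at most one $X_v$ contains two vertices of $S(s')$. Instead of the rays we add to this $X_v$ a component of the interior of $s'$ whose neighbourhood is $S(s')$. The resulting embedding is exact. ∎

## 5 The gluing lemma

We now pass from nodes to larger pieces.

**Theorem 5.1** (Gluing lemma). *Let $\mathcal G\subseteq\mathcal Q$ and $1\le c<k$. Suppose that, for every finite $\Lambda$, embeddability is good on the $\Lambda$-labelled $(c+1)$-pieces of graphs in $\mathcal G$. Then the same holds for the $c$-pieces. The analogous statement holds for exact embeddability.*

Let $P$ be a $c$-piece. Its edges of order $c$ arrange the $(c+1)$-pieces inside it in a tree, which may be infinite. Arguments on infinite trees usually require better-quasi-orders. Here symmetry lets us do without them.

Let $\mathcal O$ be the set of ordered separations $(s,o)$ such that $s$ is an oriented edge of $P$ of order $c$. For oriented edges $r$ and $s$ write $r<s$ if they belong to distinct edges and some path in $T$ traverses first $r$ and then $s$. Define $(r,o)\to(s,p)$ to mean that, for some $g\in\Gamma_P$,

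- $(A_1,B_1):=r<gs=:(A_2,B_2)$, and
- $G[B_1\cap A_2]$ contains $c$ disjoint paths, the $i$-th of which joins the $i$-th vertex of $o$ to the $i$-th vertex of $gp$.

This relation on $\mathcal O$ depends only on the $\Gamma_P$-orbits of its arguments. Concatenating paths shows that it is transitive. Reversing them shows that $(r,o)\to(s,p)$ implies $(s^*,p)\to(r^*,o)$. For $\mathcal S\subseteq\mathcal O$ put $\mathcal S^*=\{(s^*,o)\mid(s,o)\in\mathcal S\}$.

**Lemma 5.2.** *There is a $\Gamma_P$-invariant set $\mathcal S\subseteq\mathcal O$ such that*

1. *$x\to y$ whenever $x,y\in\mathcal S$ or $x,y\in\mathcal S^*$;*
2. *every oriented edge $s$ of $P$ of order $c$ has an enumeration $o$ with $(s,o)\in\mathcal S\cup\mathcal S^*$.*

*Proof.* We may assume that $\mathcal O\ne\emptyset$. Let $(r,o)\in\mathcal O$ with $r=(A_1,B_1)$, and let $e$ be an edge of $P$ of order $c$. We claim that $(r,o)\to(s,p)$ for some orientation $s$ of $e$ and some enumeration $p$.

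By Lemma 2.4(2) and (3), the set $V_P\setminus A_1$ is infinite. By Lemma 2.4(1), every vertex of $V_P$ is within bounded distance of some $\Gamma_P$-translate of the separator of $e$. Choosing a vertex of $V_P\setminus A_1$ far from $S(r)$, we find such a translate which avoids $A_1$. Hence $r<gs=:(A_2,B_2)$ for some $g\in\Gamma_P$ and some orientation $s$ of $e$.

Again by Lemma 2.4, there are two $c$-inseparable ends living in $A_1$ and in $B_2$, respectively. Each of $c$ disjoint double rays between them meets both $S(r)$ and $S(gs)$ exactly once. Their segments between these separators are the required paths for a suitable $p$, which proves the claim.

Now choose $x\in\mathcal O$ so that $\mathcal S=\{y\mid x\to y\}$ consists of as few $\Gamma_P$-orbits as possible. For $y\in\mathcal S$, the set $\{z\mid y\to z\}$ is contained in $\mathcal S$ by transitivity, and so equals $\mathcal S$. This gives (1) for $\mathcal S$, and by reversal for $\mathcal S^*$. The claim gives (2). ∎

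*Proof of Theorem 5.1.* Let a sequence of $\Lambda$-labelled $c$-pieces be given. For each piece $P$ in it choose $\mathcal S$ as in Lemma 5.2, and label the $(c+1)$-pieces $U\subseteq P$ as follows. If $s\in\sigma_U$ has order less than $c$, then $s\in\sigma_P$, and $(s,o)$ keeps its label. If $s$ has order $c$, then $(s,o)$ receives one of four new labels, which records whether it lies in $\mathcal S$ and whether it lies in $\mathcal S^*$.

These labels are invariant under $\Gamma_P$, and the pieces $U$ fall into finitely many $\Gamma_P$-orbits. Apply Lemma 2.2 to sets of representatives. We obtain a piece $P$ and a later piece $P'$, in graphs $G$ and $G'$ say, such that every $(c+1)$-piece in $P$ embeds in some $(c+1)$-piece in $P'$. We shall embed $P$ in $P'$.

*The construction.* Root the tree of $(c+1)$-pieces in $P$ arbitrarily, and choose any such embedding for the root. Suppose that an embedding of $U$ has been chosen and that $W$ is a child of $U$. Let $s$ be the edge between them, oriented towards $W$, and pick $o$ with $(s,o)\in\mathcal S\cup\mathcal S^*$.

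The embedding of $U$ maps $(s^*,o)$ to some $(r_1^*,o_1)$. Take an embedding of $W$ in a $(c+1)$-piece of $P'$, and let $(r_2,o_2)$ be its image of $(s,o)$. By (E3), the ordered separations $(r_1,o_1)$ and $(r_2,o_2)$ both lie in $\mathcal S'$ or both lie in $\mathcal S'^*$. Hence $(r_1,o_1)\to(r_2,o_2)$.

After translating the embedding of $W$ by an element of $\Gamma_{P'}$ we may therefore assume that $(A_1,B_1):=r_1<r_2=:(A_2,B_2)$, and that $G'[B_1\cap A_2]$ contains disjoint paths joining, for every $v\in S(s)$, its image in $S(r_1)$ to its image in $S(r_2)$. We fix this embedding of $W$, and assign each of these paths to the corresponding vertex $v$.

Continue in this way through the whole tree. For $v\in V_P$ let $X_v$ be the union of all the branch sets and paths assigned to $v$. The pieces $U$ with $v\in V_U$ form a subtree, so by (E1) the set $X_v$ is end-connected. If all our embeddings are exact, it is connected. Every edge of $G[V_P]$ lies in some $G[V_U]$ and is represented there. Every $s\in\sigma_P$ lies in exactly one $\sigma_U$, and we take $\varphi(s)$ and $\beta_s$ from the embedding of that $U$. By its label, $\varphi(s)$ lies in $\sigma_{P'}$. Clearly (E1) and (E3) hold.

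*Correctness.* It remains to check that the $X_v$ are disjoint, that $\varphi$ is injective, and that (E2) holds.

Let $\tau$ be obtained from the tree of $(c+1)$-pieces in $P$ by subdividing every edge once. To a node $U$ of $\tau$ assign the set $Y_U$ of those vertices of $G'$ which lie in the interior of no image of an element of $\sigma_U$. To a subdividing node $x$ assign the corresponding set $Y_x=B_1\cap A_2$. Then everything we placed for a node $x$ of $\tau$ lies in $Y_x$.

Each edge of $\tau$ corresponds to one of the separations $r_1,r_2$ used above. Along any path in $\tau$ these separations, oriented in the direction of that path, increase. At a subdividing node this holds because $r_1<r_2$. At a node $U$ it holds because distinct elements of $\sigma_U$ have distinct images. Consequently the separation corresponding to an edge $e$ of $\tau$ has the sets $Y_x$ from one component of $\tau-e$ in one of its sides, and those from the other component in its other side.

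A vertex in $Y_x\cap Y_y$ therefore lies in all the separators along the $x$–$y$ path in $\tau$. Each vertex of such a separator was assigned to the same vertex of $G$ at both incident nodes of $\tau$. Hence it was assigned to the same vertex of $G$ at $x$ and at $y$. So the $X_v$ are disjoint.

Finally let $s\in\sigma_P\cap\sigma_U$. For every separation $r$ which corresponds to an edge of $\tau$ at $U$, oriented away from $U$, we have $\varphi(s)\le r$. So the interior of $\varphi(s)$ avoids not only $Y_U$ but every other $Y_x$, which proves (E2). For the same reason it avoids the interiors of the images chosen at other pieces for elements of $\sigma_P$. Since interiors are non-empty, $\varphi$ is injective. ∎

## 6 Applications of the gluing lemma

### 6.1 Graphs without wide nodes

Let $\mathcal Q_k$ be the class of graphs $G\in\mathcal Q$ such that $G$ has no thick end and $T_k(G)$ has no wide node.

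**Theorem 6.1.** *For every $k\ge2$ the weak minor relation is good on $\mathcal Q_k$. The minor relation is good on $\mathcal Q_4$.*

*Proof.* Start from Proposition 4.1 and apply Theorem 5.1 for $c=k-1,\dots,1$. The only $1$-piece $P$ of a graph $G$ has $V_P=V(G)$. So an embedding between $1$-pieces yields a weak minor, and an exact one yields a minor. ∎

*Proof of Theorem 1.3.* By Lemma 2.4(2) the graphs in question lie in $\mathcal Q_4$. A two-ended graph in $\mathcal Q$ has no thick end, since the translates of the finite set $F$ in the proof of Lemma 2.5, applied with $H=G$, bound the number of disjoint rays. ∎

*Proof of Corollary 1.4.* Such a graph has at most two ends. Theorem 1.3 covers those with no end or two ends. Those with one end fall into two classes of mutual minors [7, Proposition 5.1]. ∎

### 6.2 Arbitrary quasi-transitive graphs

We now show that a wide node yields so many weak minors that no comparison of pieces is needed. Throughout this subsection, until the proof of Theorem 1.1, let $G\in\mathcal Q$ have no thick end, and let $\mathcal E$ be the set of ends living at a wide node of $T_k(G)$.

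**Lemma 6.2.** *Let $\mathcal D$ be a finite set of disjoint double rays, each joining two distinct ends. Suppose that exactly $r$ of them have a tail in $\omega\in\mathcal E$, and that $r+m\le k$. Then we can replace these $r$ tails by other $\omega$-rays, and add $m$ double rays from $\omega$ to some $\omega'\in\mathcal E\setminus\{\omega\}$, so that all the double rays are disjoint. The end $\omega'$ can be chosen so that no element of $\mathcal D$ has a tail in it.*

*Proof.* Put $n=r+m$. Fix a set $\mathcal R$ of $\omega$-tails of the $r$ double rays, and an end $\omega''\in\mathcal E\setminus\{\omega\}$. By a *region* we mean the component of $G-X$ in which $\omega$ lives, for some finite $X$. Choose a region $C_0$ in which $\omega''$ does not live, which avoids the first vertices of the rays in $\mathcal R$, and which meets $\bigcup\mathcal D$ only in $\bigcup\mathcal R$.

Given $C_i$, choose a region $D$ with $D\cup N(D)\subseteq C_i$, a finite connected set $F_i$ with $N(D)\subseteq F_i\subseteq D\cup N(D)$, and a region $C_{i+1}\subseteq D\setminus F_i$. The sets $F_1,\dots,F_n$ are disjoint, and each of them meets every path from outside $C_1$ to $C_{n+1}$.

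By Lemma 2.5(2), some $\omega'\in\mathcal E\setminus\{\omega\}$ lives in $C_{n+1}$. Take $n$ disjoint double rays from $\omega''$ to $\omega'$, and let $\mathcal R'$ consist of their $\omega'$-tails starting at their last vertices outside $C_1$. In the same way obtain a set $\mathcal R''$ of $n$ disjoint $\omega$-rays. The rays in $\mathcal R'\cup\mathcal R''$ lie in $C_0$, and every ray in $\mathcal R\cup\mathcal R'\cup\mathcal R''$ meets all of $F_1,\dots,F_n$.

Choose finite initial segments of the rays in $\mathcal R$ which meet all of $F_1,\dots,F_n$. Then choose finite initial segments of the rays in $\mathcal R'$ and $\mathcal R''$ so long that the remaining tails avoid $F_1,\dots,F_n$, the segments chosen for $\mathcal R$, and all rays of the other of these two families. This is possible because inequivalent rays share only finitely many vertices.

Let $K$ be the union of all these segments and the graphs $G[F_i]$ for $1\le i\le n$. Let $U$ be the set of first vertices of the rays in $\mathcal R$. Let $W$ and $Z$ be the sets of last vertices of the segments chosen for $\mathcal R'$ and $\mathcal R''$, respectively.

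A set of fewer than $r$ vertices misses a segment from $\mathcal R$, a segment from $\mathcal R''$ and one of the $F_i$. So by Menger's theorem $U$ can be linked into $Z$ by disjoint paths in $K$. Likewise $W$ can be linked into $Z$. The sets which can be linked into $Z$ are the independent sets of a matroid [11]. Hence there is a set $W'\subseteq W\setminus U$ of size $m$ such that $U\cup W'$ can be linked into $Z$.

Extend the paths of this linkage by the tails starting in $Z$ and in $W'$. The paths from $U$ give the new $\omega$-tails, and those from $W'$ give the new double rays. ∎

**Proposition 6.3.** *If $k\ge3(w+1)$, then every countable graph $H$ of tree-width at most $w$ is a weak minor of $G$.*

*Proof.* By duplicating parts and adding empty ones, we obtain a tree-decomposition $(W_x)$ of $H$ of width at most $w$, over the rooted infinite binary tree, whose root part is empty.

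Assign any end in $\mathcal E$ to the root. Go through the other nodes $y$ in breadth-first order. If $x$ is the parent of $y$, apply Lemma 6.2 with $\omega=\omega_x$ and $m=w+1$ to the set of all double rays constructed so far. Call the new end $\omega_y$ and the set of new double rays $\mathcal D_y$.

The lemma applies because at most $2(w+1)$ of the earlier double rays have a tail in $\omega_x$. Each end is treated only twice, so each double ray is changed only finitely often. In the limit we obtain pairwise disjoint double rays, of which those in $\mathcal D_y$ join $\omega_y$ to the end assigned to the parent of $y$.

For every $y$ other than the root, assign distinct elements of $\mathcal D_y$ to the vertices in $W_y$. Let $X_v$ be the union of the double rays assigned to $v$. If $v$ lies in the parts at a node $x$ and at its child $y$, then the two corresponding double rays both have a tail in $\omega_x$. So $X_v$ is end-connected. Adjacent vertices $u,v$ share a part $W_y$, and then $X_u$ and $X_v$ both contain a ray in $\omega_y$. Thus $(X_v)$ is a weak model of $H$. ∎

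*Proof of Theorem 1.1.* If some $G_j$ with $j>1$ has a thick end, then disjoint rays in that end form a weak model of $G_1$. So assume that none has.

A graph in $\mathcal Q$ without thick ends has finite tree-width [9, Theorem 7.4]. Let $w$ be the tree-width of $G_2$, and put $k=3(w+1)$. If $T_k(G_j)$ has a wide node for some $j>2$, then $G_2$ is a weak minor of $G_j$ by Proposition 6.3. Otherwise $G_3,G_4,\dots$ all lie in $\mathcal Q_k$, and Theorem 6.1 applies. ∎

Corollary 1.2 now follows from Lemma 2.1.

Connections through ends were used in three places: for thick ends, for wide nodes, and in Proposition 4.1 for separators with at least four vertices. In each of them we let connections cross, which the host graph need not permit if it is planar near the ends concerned. These are the cases that remain if Theorem 1.1 is to be proved for ordinary minors.

### 6.3 Graphs with vertices of infinite degree

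*Proof of Proposition 1.5.* One implication is trivial. For the other, let $B$ be a countable $2$-connected graph. In the free group on $\{x_v\mid v\in V(B)\}$ consider the subgroup generated by the elements $x_u^{-1}x_v$ with $uv\in E(B)$. Let $C(B)$ be its Cayley graph with respect to these generators.

Every edge of $C(B)$ lies in a copy of $B$ with vertex set $\{gx_v\mid v\in V(B)\}$, for some $g$ in the free group. A word
$$x_{u_1}^{-1}x_{v_1}\cdots x_{u_n}^{-1}x_{v_n}\qquad\text{with }u_i\ne v_i\text{ and }v_i\ne u_{i+1}$$
is reduced and hence non-trivial. So every cycle of $C(B)$ lies in one of these copies, which are therefore the blocks of $C(B)$.

If $C(B)$ is a minor of $C(B')$, then so is $B$. Being $2$-connected, $B$ is then a minor of a block of $C(B')$, that is, of $B'$. Thus a well-quasi-ordering of the countable Cayley graphs implies one of the countable $2$-connected graphs.

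Finally, adding a dominating vertex to each of two graphs does not change whether one is a minor of the other [6]. Doing this twice makes any non-empty graph $2$-connected. ∎

## References

[1] N. Bowler, C. Elbracht, J. Erde, J. P. Gollin, K. Heuer, M. Pitz and M. Teegen, *Ubiquity in graphs III: Ubiquity of locally finite graphs with extensive tree-decompositions*, arXiv:2012.13070.

[2] J. Carmesin, M. Hamann and B. Miraftab, *Canonical trees of tree-decompositions*, arXiv:2002.12030.

[3] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[4] C. Elbracht, J. Kneip and M. Teegen, *Trees of tangles in infinite separation systems*, arXiv:2005.12122.

[5] L. Esperet, U. Giocanti and C. Legrand-Duchesne, *The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem*, J. Combin. Theory Ser. B **169** (2024), 561–613.

[6] A. Georgakopoulos, *On better-quasi-ordering under graph minors*, arXiv:2510.19285.

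[7] A. Georgakopoulos and M. Hamann, *A full Halin grid theorem*, arXiv:2403.05862.

[8] R. Halin, *A note on Menger's theorem for infinite locally finite graphs*, Abh. Math. Sem. Univ. Hamburg **40** (1974), 111–114.

[9] M. Hamann, F. Lehner, B. Miraftab and T. Rühmann, *A Stallings type theorem for quasi-transitive graphs*, J. Combin. Theory Ser. B **157** (2022), 40–69.

[10] C. St. J. A. Nash-Williams, *On well-quasi-ordering infinite trees*, Proc. Cambridge Philos. Soc. **61** (1965), 697–720.

[11] H. Perfect, *Applications of Menger's graph theorem*, J. Math. Anal. Appl. **22** (1968), 96–111.

[12] N. Robertson and P. D. Seymour, *Graph minors. IV. Tree-width and well-quasi-ordering*, J. Combin. Theory Ser. B **48** (1990), 227–254.

[13] N. Robertson and P. D. Seymour, *Graph minors. X. Obstructions to tree-decomposition*, J. Combin. Theory Ser. B **52** (1991), 153–190.

[14] N. Robertson and P. D. Seymour, *Graph minors. XX. Wagner's conjecture*, J. Combin. Theory Ser. B **92** (2004), 325–357.

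[15] N. Robertson and P. D. Seymour, *Graph minors. XXIII. Nash-Williams' immersion conjecture*, J. Combin. Theory Ser. B **100** (2010), 181–205.

[16] R. Thomas, *A counter-example to 'Wagner's conjecture' for infinite graphs*, Math. Proc. Cambridge Philos. Soc. **103** (1988), 55–57.

[17] R. Thomas, *Well-quasi-ordering infinite graphs with forbidden finite planar minor*, Trans. Amer. Math. Soc. **312** (1989), 279–313.

[18] C. Thomassen, *The Hadwiger number of infinite vertex-transitive graphs*, Combinatorica **12** (1992), 481–491.

[19] C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B **58** (1993), 248–268.
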